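\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\title{Rainbow solutions of translation--invariant linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A solution of a linear equation is rainbow if its entries receive different
colors. We describe the colorings of a long interval that have small color
classes and no rainbow solution of a given translation--invariant equation:
they are the colorings that are periodic modulo the greatest common divisor
of all but two of the coefficients. The bound on the density of the classes
depends only on the number $k$ of variables. For invariant equations, and for
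every number of colors beyond a polynomial in $k$, this solves the problem of
rainbow regularity raised by Fox, Mahdian and Radoi\v{c}i\'{c}.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{coloring} of $[n]=\{1,\dots,n\}$ is a map $c$ from $[n]$ to a set of
colors. A coloring with $t$ colors is \emph{equinumerous} if every color class
has $n/t$ elements. Let $k\ge 3$, and let $a_1,\dots,a_k$ be nonzero integers
with greatest common divisor $1$. A solution in $[n]$ of
\begin{equation}\label{eq:main}
a_1x_1+\dots+a_kx_k=0
\end{equation}
is \emph{rainbow} if $c(x_1),\dots,c(x_k)$ are all different, and $c$ is
\emph{rainbow--free} if no such solution exists. The equation is
\emph{invariant} if $a_1+\dots+a_k=0$.

Alekseev and Savchev \cite{as} showed that no equinumerous $3$--coloring is
rainbow--free for $x+y=z$. Jungi\'c, Licht, Mahdian, Ne\v{s}et\v{r}il and
Radoi\v{c}i\'{c} \cite{jlmnr} conjectured the same for $x+y=2z$. Their
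conjecture was proved by Jungi\'c and Radoi\v{c}i\'{c} \cite{jr}, and by
Axenovich and Fon-Der-Flaass \cite{af}, who found that classes with more than
$(n+4)/6$ elements suffice. The Sidon equation behaves in a similar way.

\begin{theorem}[Fox, Mahdian and Radoi\v{c}i\'{c} \cite{fmr}]
If each class of a $4$--coloring of $[n]$ has more than $(n+1)/6$ elements,
then $x+y=z+w$ has a rainbow solution.
\end{theorem}

Call \eqref{eq:main} \emph{rainbow $t$--regular} if, for all sufficiently large
multiples $n$ of $t$, no equinumerous $t$--coloring of $[n]$ is rainbow--free.
The least such $t$ is the \emph{rainbow number} of the equation. These notions
come from \cite{fmr}, except that we disregard small $n$, for which there may be
no solution with distinct entries at all. It was observed in \cite{fmr} that an
equation with coefficients of both signs is rainbow $t$--regular once $t$ is
large in terms of the coefficients. De Loera, La Haye, Montejano, Oliveros and
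Rold\'an-Pensado \cite{dl} characterized the systems of equations with this
property. Fox, Mahdian and Radoi\v{c}i\'{c} also proposed the study of the
rainbow number, which leads to the following finer question.

\begin{problem}\label{prob}
For which $t$ is a given equation rainbow $t$--regular?
\end{problem}

We solve Problem~\ref{prob} for all invariant equations and all $t\ge t_0(k)$,
where $t_0(k)$ is polynomial in $k$ and does not depend on the coefficients.
The values $t<t_0(k)$ remain open. The counting argument of \cite{dl} shows that
most solutions are rainbow when $t$ is large, and it cannot give a bound of this
kind. For instance, cut $[n]$ into $t$ intervals of equal length and let $M$ be
much larger than $t$. Then only a small proportion of the solutions of
$x+My=(M+1)z$ are rainbow, because $y$ and $z$ are always close. Nevertheless,
for $t\ge t_0(3)$ this equation turns out to be rainbow $t$--regular unless $t$
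divides $M$ or $M+1$.

The solution comes from a description of the rainbow--free colorings, for which
we need some terminology. By a \emph{pair} we mean a two--element subset of
$[k]$. For a pair $e$ we put
$$
g_e=\gcd(a_l:\ l\notin e).
$$
A coloring of $[n]$, with any number of colors, is \emph{$\delta$--bounded} if
no class has more than $\delta n$ elements. It is \emph{$g$--periodic} if
$c(x)=c(y)$ whenever $x\equiv y\pmod g$.

\begin{theorem}\label{thm:main}
For every $k\ge 3$ there is $\delta=\delta(k)\ge k^{-O(1)}$ with the following
property. Let \eqref{eq:main} be an invariant equation, and let $n$ be
sufficiently large in terms of its coefficients. A $\delta$--bounded coloring of
$[n]$ is rainbow--free if and only if it is $g_e$--periodic for some pair $e$.
\end{theorem}

Thus, if every solution repeats a color, then there are two fixed variables that
have the same color in every solution. We deduce that, for $t\ge 1/\delta$, an
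invariant equation is rainbow $t$--regular exactly when $t$ divides none of the
numbers $g_e$. We also obtain the order of growth of the largest possible
rainbow number and, when some $g_e$ is large, the sharp bound on the smallest
class of a rainbow--free coloring.

The proof examines random solutions whose entries have a discrete Gaussian
distribution. A second moment computation singles out one pair of variables.
This step is in the spirit of Kalai's proof of Arrow's theorem \cite{kalai} and
of the theorem of Friedgut, Kalai and Naor \cite{fkn}, although it uses neither
result. The approximate structure so obtained is then shown to be exact.

Section~\ref{sec:tools} collects the facts that we need about the lattice of
solutions. In Section~\ref{sec:pair} we find the distinguished pair, and in
Section~\ref{sec:interval} we prove periodicity on a long interval.
Theorem~\ref{thm:main} and its corollaries are proved in
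Section~\ref{sec:proof}. The examples in Section~\ref{sec:examples} show that the
theorem fails for colorings with few colors, for equations that are not
invariant, and for systems.

\section{Some tools from the geometry of numbers}\label{sec:tools}

Until the end of Section~\ref{sec:proof}, equation \eqref{eq:main} is fixed and
invariant. We write $a=(a_1,\dots,a_k)$ and
$$
\Lambda=\{z\in\Z^k:\ a\cdot z=0\}.
$$
This lattice spans the hyperplane $a^\perp$ and contains
$\mathbf 1=(1,\dots,1)$. We denote the standard basis of $\R^k$ by
$b_1,\dots,b_k$.

\begin{lemma}\label{lem:arith}
The numbers $g_e$ are pairwise coprime. Moreover, for each pair $e=\{i,j\}$:
\begin{enumerate}
\item[{\rm (i)}] $\{z_j-z_i:\ z\in\Lambda\}=g_e\Z$;
\item[{\rm (ii)}] if $y\in\Z^k$ and $y_i=y_j=0$, then there is $z\in\Lambda$ with
$z\equiv y\pmod{g_e}$ and $z_i=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A prime dividing $k-1$ of the coefficients would divide all of them, since their
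sum is zero. Hence the $g_e$ are pairwise coprime, and $g_e$ is coprime to $a_i$
and to $a_j$.

In (i) we may restrict to vectors with $z_i=0$, because $\mathbf 1\in\Lambda$.
Such a vector with $z_j=s$ exists if and only if $g_e\mid a_js$, that is,
$g_e\mid s$.

For (ii), choose $u\in\Z^k$ with $a\cdot u=1$. Since $g_e\mid a\cdot y$, the
vector $z'=y-(a\cdot y)u$ lies in $\Lambda$ and is congruent to $y$ modulo
$g_e$. Take $z=z'-z'_i\mathbf 1$.
\end{proof}

Let $\Gamma$ be a lattice, not necessarily of full rank, in a Euclidean space,
and let $L>0$. The \emph{Gaussian distribution} on a translate $y+\Gamma$ gives
each point $\zeta$ a probability proportional to $\exp(-\pi|\zeta|^2/L^2)$. The
following local limit theorem is standard.

\begin{lemma}\label{lem:llt}
Let $U$ be a linear functional with $U(\Gamma)=g\Z$, where $g>0$, and let
$\sigma$ be the norm of its restriction to the span of $\Gamma$. If $\zeta$ is
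Gaussian on $y+\Gamma$, then there is a real number $m$, equal to $0$ when
$y=0$, such that
$$
\Pr(U(\zeta)=x)=(1+o(1))\frac{g}{\sigma L}
\exp\left(-\frac{\pi(x-m)^2}{\sigma^2L^2}\right)
$$
for all $x\in U(y)+g\Z$. Here $o(1)\to0$ as $L\to\infty$, uniformly in $x$ and
$y$.
\end{lemma}

\begin{proof}
If $\Gamma_0$ is a lattice of rank $r$ then, by Poisson summation,
\begin{equation}\label{eq:poisson}
\sum_{v\in v_0+\Gamma_0}\exp(-\pi|v|^2/L^2)=(1+o(1))\frac{L^r}{\det\Gamma_0}
\end{equation}
uniformly for $v_0$ in the span of $\Gamma_0$.

Let $y_0$ be the component of $y$ orthogonal to $\Gamma$, let $m=U(y_0)$, and let
$\Gamma_0=\Gamma\cap\ker U$. The rank of $\Gamma_0$ is one less than that of
$\Gamma$. The points of $y+\Gamma$ with $U=x$ form a translate of $\Gamma_0$,
and their component orthogonal to $\Gamma_0$ has squared length
$|y_0|^2+(x-m)^2/\sigma^2$. By \eqref{eq:poisson}, $\Pr(U(\zeta)=x)$ is
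proportional to $(1+o(1))\exp(-\pi(x-m)^2/\sigma^2L^2)$. The normalizing
constant is given by \eqref{eq:poisson} in rank one.
\end{proof}

From now on $z$ is a Gaussian vector on $\Lambda$. For a pair $e=\{i,j\}$ we
write $w_e$ or $w_{ij}$ for a random integer distributed as $z_j-z_i$. This
distribution is symmetric about $0$. All variables denoted by $w$, with any
subscripts or primes, are independent of each other and of $z$.

A single $w_e$ may be confined to a sparse progression or to a short interval.
The next lemma shows that a sum over two different pairs is well spread, with
constants that do not depend on the equation.

\begin{lemma}\label{lem:spread}
Let $R\ge1$ and $\beta=\frac13\exp(-32\pi R^2)$. If $L$ is large in terms of $a$
and $R$, then the following hold for every pair $e$.
\begin{enumerate}
\item[{\rm (i)}] We have $\E|w_e|\le L$ and $\Pr(|w_e|>RL)\le\exp(-R^2)$. The
total variation distance between $w_e$ and $w_e+g_e$ is at most $1/4$.
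\item[{\rm (ii)}] If $f\ne e$, then $\Pr(w_e+w_f=x)\le 2/L$ for every integer
$x$, and $\Pr(w_e+w_f=x)\ge\beta/L$ for every integer $x$ with $|x|\le4RL$.
\item[{\rm (iii)}] Let $j\notin e$, let $i,l,s\in[k]\setminus\{j\}$ be indices,
not necessarily distinct, and put
$$
U=z_j-z_i+w_e,\qquad V=z_l-z_s+w'_e.
$$
Conditionally on any value of $V$, the variable $U$ takes each value with
probability at most $2/L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $a^\perp$. For a pair $f=\{i,j\}$ put
$\sigma_f=|P(b_j-b_i)|$, so that $0<\sigma_f\le\sqrt2$. By
Lemma~\ref{lem:arith}, the distribution of $w_e$ is given by Lemma~\ref{lem:llt}
with $g=g_e$, $\sigma=\sigma_e$ and $m=0$. As $L\to\infty$, it follows that
$\E|w_e|/L\to\sigma_e/\pi$, that $\Pr(|w_e|>RL)$ tends to a limit not exceeding
$\exp(-\pi R^2/2)$, and that the total variation distance tends to $0$. This
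proves (i).

For the rest we may assume that $e=\{1,2\}$. Let $\hat a=a/|a|$ and
$d=(b_2-b_1)/\sqrt2$. If $j\notin e$, then $d$ and $b_j$ are orthonormal, and so
$$
\hat a_j^2\le1-(\hat a\cdot d)^2=|Pd|^2=\sigma_e^2/2.
$$
Taking the $j$th coordinate of $v=Pv+(v\cdot\hat a)\hat a$, we get
\begin{equation}\label{eq:angle}
1\le|Pv|+\sigma_e|v|/\sqrt2\qquad\text{whenever $j\notin e$ and $v_j=1$.}
\end{equation}

To prove (ii), write $f=\{i,j\}$ with $j\notin e$. With $v=b_j-b_i$, inequality
\eqref{eq:angle} gives $\sigma_e+\sigma_f\ge1$. Now $w_e+w_f$ is a linear
functional of a Gaussian vector on $\Lambda^2$. Its image is $g_e\Z+g_f\Z=\Z$,
and its squared norm $\sigma_e^2+\sigma_f^2$ lies between $1/2$ and $4$. Both
bounds follow from Lemma~\ref{lem:llt}.

For (iii), regard $U$ and $V$ as functionals of a Gaussian vector on
$\Lambda^3$. Given $V$, this vector is Gaussian on a translate of
$\Gamma=\Lambda^3\cap\ker V$. By Lemma~\ref{lem:arith}(ii), some point of
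$\Lambda$ is congruent to $b_j$ modulo $g_e$. By Lemma~\ref{lem:arith}(i), it
can be completed to a point of $\Lambda^3$ with $U=1$ and $V=0$. Thus
$U(\Gamma)=\Z$.

The span of $\Gamma$ is $(a^\perp)^3\cap\ker V$. Hence the norm $\sigma$ of $U$
on it is the minimum over $\lambda\in\R$ of the norm of $U-\lambda V$ on
$(a^\perp)^3$. For some $\lambda$ we therefore have
$$
\sigma^2=|Pv|^2+\sigma_e^2+\lambda^2\sigma_e^2,
\qquad v=b_j-b_i-\lambda(b_l-b_s).
$$
Since $v_j=1$ and $|v|\le\sqrt2(1+|\lambda|)$, inequality \eqref{eq:angle} gives
$|Pv|+\sigma_e+|\lambda|\sigma_e\ge1$. Consequently $\sigma^2\ge1/3$, and
Lemma~\ref{lem:llt} completes the proof.
\end{proof}

\section{A distinguished pair of variables}\label{sec:pair}

We first fix the parameters. Put
$$
K=\binom k2,\qquad \tau=\frac1{1000k^2},\qquad R=\sqrt{\log(1/\tau)},
$$
let $\beta=\tau^{32\pi}/3$ as in Lemma~\ref{lem:spread}, and put
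$$
\varepsilon=\frac{\tau}{90R+4K^2/\beta},\qquad
\kappa=\frac{\varepsilon}{2K^2},\qquad
\delta=\frac{\kappa\varepsilon}{4k},\qquad
L=\frac{\varepsilon n}{2k}.
$$
Then $\delta\ge k^{-O(1)}$, and
\begin{equation}\label{eq:param}
kL/n+K^2\kappa=\varepsilon,\qquad 2\delta n/L=\kappa,\qquad 2K\kappa\le\tau.
\end{equation}

In this section and the next, $n$ is large in terms of $a$ and $c$ is a
$\delta$--bounded rainbow--free coloring of $[n]$. For integers $x$ and $y$ we
write $x\sim y$ if both lie in $[n]$ and $c(x)=c(y)$. If a random integer $X$
takes each value with probability at most $2/L$ then, by \eqref{eq:param},
\begin{equation}\label{eq:class}
\Pr(X\sim y)\le\kappa\qquad\text{for every }y\in\Z.
\end{equation}
For a pair $e$ and an integer $x$ we define
$$
p_e(x)=\Pr(x+w_e\sim x),\qquad S(x)=\sum_ep_e(x).
$$
These functions vanish outside $[n]$. We show that, at most points of $[n]$, one
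of the $p_e$ is close to $1$ and the others are close to $0$.

\begin{lemma}\label{lem:moment}
We have
$$
\sum_{x\in[n]}\Big((1-S(x))^2+\sum_ep_e(x)(1-p_e(x))\Big)\le\varepsilon n.
$$
\end{lemma}

\begin{proof}
Choose $x$ uniformly in $[n]$, independently of $z$, and consider the solution
$x_i=x+z_i-z_1$ of \eqref{eq:main}. By Lemma~\ref{lem:spread}(i), each $x_i$
falls outside $[n]$ with probability at most $L/n$. If all the entries lie in
$[n]$, then $x_i\sim x_j$ for some pair $\{i,j\}$. Given $z$, the entry $x_i$
takes each value with probability at most $1/n$, so that
$\Pr(x_i\sim x_j)\le\frac1n\sum_yp_{\{i,j\}}(y)$. Therefore
$$
\sum_{x\in[n]}(1-S(x))\le kL.
$$
For distinct pairs $e$ and $f$, Lemma~\ref{lem:spread}(ii) and \eqref{eq:class}
give
$$
\sum_xp_e(x)p_f(x)\le\sum_{x\in\Z}\Pr(x+w_e\sim x+w_f)
=\sum_{y\in[n]}\Pr(y\sim y-w_e+w_f)\le\kappa n.
$$
The summand in the statement equals $1-S(x)+\sum_{e\ne f}p_e(x)p_f(x)$. The sum
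is thus at most $kL+K^2\kappa n=\varepsilon n$.
\end{proof}

Put $H_e=\{x:\ p_e(x)\ge3/4\}$, which is a subset of $[n]$.

\begin{lemma}\label{lem:window}
There are a pair $e$ and an interval $[x_0-4RL,x_0+4RL]\subseteq[1,n]$ that
contains at most $\tau L$ integers outside $H_e$.
\end{lemma}

\begin{proof}
If $x\in[n]$ belongs to no $H_e$, then its contribution to the sum in
Lemma~\ref{lem:moment} is at least $(1-S(x))^2+S(x)/4\ge15/64$. There are
therefore at most $5\varepsilon n$ such points. The same lemma gives
\begin{equation}\label{eq:heavy}
\sum_e\sum_{x\in H_e}(1-p_e(x))\le\tfrac43\varepsilon n.
\end{equation}

Let $e\ne f$, and put $y=x+w_e$ and $x'=y+w_f$. At least one of the relations
$x\not\sim y$, $x'\not\sim y$ and $x\sim x'$ holds. Using the symmetry of $w_f$
for the second and \eqref{eq:class} for the third, we get
$$
\sum_{x\in H_e}\Pr(x'\in H_f)\le
\sum_{x\in H_e}(1-p_e(x))+\sum_{u\in H_f}(1-p_f(u))+\kappa n.
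$$
By \eqref{eq:heavy} this is at most $2\varepsilon n$. The lower bound in
Lemma~\ref{lem:spread}(ii) now shows that $H_e\times H_f$ has at most
$2\varepsilon nL/\beta$ elements $(x,u)$ with $|x-u|\le4RL$.

Let $T$ be the set of points $x\in\bigcup_eH_e$ with
$[x-4RL,x+4RL]\subseteq[1,n]$. Then $|T|\ge n-5\varepsilon n-8RL-2\ge n/2$. For
each $x\in T$ choose a pair $e(x)$ with $x\in H_{e(x)}$. A point $u\in[n]$
outside $H_{e(x)}$ lies either in no $H_f$, or in some $H_f$ with $f\ne e(x)$.
Hence the number of $(x,u)$ with $x\in T$, $|x-u|\le4RL$ and $u\notin H_{e(x)}$
is at most
$$
5\varepsilon n\cdot9RL+2K^2\varepsilon nL/\beta=\tau Ln/2.
$$
Some $x_0\in T$ accounts for at most $\tau L$ of them.
\end{proof}

\section{Periodicity on an interval}\label{sec:interval}

Renumber the variables so that the pair given by Lemma~\ref{lem:window} is
$e=\{1,2\}$. We write $g$, $p$, $H$, $w$ and $w'$ for $g_e$, $p_e$, $H_e$, $w_e$
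and $w'_e$, and we put
$$
J_r=\Z\cap[x_0-rRL,x_0+rRL].
$$
Let $x\in J_2$, and let $f$ and $f'$ be distinct pairs. By
Lemma~\ref{lem:spread}, the point $x+w_f+w_{f'}$ lies outside $J_4$ with
probability at most $2\tau$, and it lies in $J_4\setminus H$ with probability at
most $(2/L)\tau L$. Thus
\begin{equation}\label{eq:two}
\Pr(x+w_f+w_{f'}\notin H)\le4\tau\qquad(x\in J_2,\ f\ne f').
\end{equation}

Our aim is to prove that $J_1\subseteq H$. We begin with an estimate like
\eqref{eq:two} for the single step $w$.

\begin{lemma}\label{lem:one}
If $x\in J_2$, then $\Pr(x+w\notin H)\le16k\tau$.
\end{lemma}

\begin{proof}
Consider the solution $x_i=x+w'+z_i-z_1$. The entries $x_1$ and $x_2$ both lie in
$J_4\subseteq[n]$, except with probability at most $2\tau$. By \eqref{eq:two},
each $x_j$ with $j\ge3$ lies in $H$, except with probability at most $4\tau$.

Let $j\ge3$ and $l\ne j$. By the definition of $H$,
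$$
\tfrac34\Pr(x_j\in H,\ x_j\sim x_l)\le\Pr(x_j+w\sim x_l).
$$
We have $x_l=x+V$ and $x_j+w=x_l+U$, where $V=z_l-z_1+w'$ and $U=z_j-z_l+w$.
Conditioning on $V$, we see from Lemma~\ref{lem:spread}(iii) and
\eqref{eq:class} that the right--hand side is at most $\kappa$.

If the solution lies in $[n]$ and $x_1\not\sim x_2$, then $x_j\sim x_l$ for some
$j\ge3$ and $l\ne j$. Therefore
$$
\Pr(x_1\not\sim x_2)\le2\tau+4(k-2)\tau+\tfrac43K\kappa\le4k\tau.
$$
On the other hand,
$$
\Pr(x_1\not\sim x_2)=\E\big(1-p(x+w')\big)\ge\tfrac14\Pr(x+w'\notin H),
$$
and the lemma follows.
\end{proof}

Next we show that one point outside $H$ forces many others.

\begin{lemma}\label{lem:force}
If $x\in J_2\setminus H$ and $i\in\{1,2\}$, then
$$
\sum_{j\ge3}\Pr(x+w_{ij}\notin H)\ge\frac18.
$$
\end{lemma}

\begin{proof}
By symmetry we may take $i=1$. Consider the solution $x_l=x+z_l-z_1$, whose first
entry is $x$. Since $x\notin H$, we have $\Pr(x_1\not\sim x_2)>1/4$. By
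Lemma~\ref{lem:one}, $\Pr(x_2\notin H)\le16k\tau$.

Let $j\ge3$. By Lemma~\ref{lem:spread}(ii) and \eqref{eq:class},
$$
\tfrac34\Pr(x_j\in H,\ x_j\sim x_1)\le\Pr(x+w_{1j}+w\sim x)\le\kappa.
$$
If $l\notin\{1,j\}$ then, by Lemma~\ref{lem:spread}(iii) with $U=z_j-z_1+w$ and
$V=z_l-z_1+w'$,
$$
\tfrac9{16}\Pr(x_j,x_l\in H,\ x_j\sim x_l)\le\Pr(x_j+w\sim x_l+w')\le\kappa.
$$
As $c$ is rainbow--free, the probability that $x_1\not\sim x_2$ and
$x_2,\dots,x_k\in H$ is thus at most $2K\kappa\le\tau$. It follows that
$$
\sum_{j\ge3}\Pr(x_j\notin H)\ge\frac14-16k\tau-\tau\ge\frac18,
$$
as required.
\end{proof}

\begin{lemma}\label{lem:periodic}
The restriction of $c$ to $J_1$ is $g$--periodic.
\end{lemma}

\begin{proof}
Suppose that there is $x\in J_1\setminus H$. Each point $x+w_{1j}$ lies outside
$J_2$ with probability at most $\tau$, so Lemma~\ref{lem:force} gives
$$
\sum_{j\ge3}\Pr(x+w_{1j}\in J_2\setminus H)\ge\frac18-k\tau\ge\frac19.
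$$
Applying Lemma~\ref{lem:force} with $i=2$ at the points $x+w_{1j}$, we obtain
$$
\sum_{j\ge3}\sum_{l\ge3}\Pr(x+w_{1j}+w_{2l}\notin H)\ge\frac1{72}.
$$
The pairs $\{1,j\}$ and $\{2,l\}$ are distinct, so by \eqref{eq:two} this sum is
at most $4k^2\tau=1/250$. This contradiction shows that $J_1\subseteq H$.

Now let $x$ and $x+g$ lie in $J_1$. Then $\Pr(x+w\sim x)\ge3/4$ and, by
Lemma~\ref{lem:spread}(i),
$$
\Pr(x+w\sim x+g)\ge\Pr(x+g+w\sim x+g)-\tfrac14\ge\tfrac12.
$$
The two events must overlap, and so $x\sim x+g$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

One implication holds for all colorings and all $n$.

\begin{proposition}\label{prop:if}
Every $g_e$--periodic coloring of $[n]$ is rainbow--free.
\end{proposition}

\begin{proof}
Let $e=\{i,j\}$. By Lemma~\ref{lem:arith}(i), every solution satisfies
$x_i\equiv x_j\pmod{g_e}$.
\end{proof}

For the converse we extend the periodicity found in Lemma~\ref{lem:periodic},
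one point at a time.

\begin{proposition}\label{prop:onlyif}
If $n$ is large in terms of $a$, then every $\delta$--bounded rainbow--free
coloring $c$ of $[n]$ is $g_e$--periodic for some pair $e$.
\end{proposition}

\begin{proof}
We use the notation of Section~\ref{sec:interval}. Let $\varphi$ be the
$g$--periodic coloring of $\Z$ that agrees with $c$ on $J_1$. Since $|J_1|\ge L$,
the coloring $\varphi$ uses at least $L/(\delta n)=2/\kappa\ge k$ colors.

Two of $a_1,a_2,a_3$ have the same sign. After exchanging the indices $1$ and $2$
if necessary, $a_1$ has the same sign as some other coefficient. Then both signs
occur among $a_2,\dots,a_k$, so there is $u\in\Lambda$ with $u_1=0$ and $u_i>0$
for all $i\ge2$.

Let $I$ be the largest interval with $J_1\subseteq I\subseteq[n]$ on which
$c=\varphi$, and suppose that $I\ne[n]$. Then some $x\in[n]$ adjacent to $I$ has
$c(x)\ne\varphi(x)$. Choose $y_3,\dots,y_k\in\{0,\dots,g-1\}$ so that the $k$
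colors
\begin{equation}\label{eq:colors}
c(x),\ \varphi(x),\ \varphi(x+y_3),\ \dots,\ \varphi(x+y_k)
\end{equation}
are different. By Lemma~\ref{lem:arith}(ii), there is $v\in\Lambda$ with $v_1=0$
and $v\equiv(0,0,y_3,\dots,y_k)\pmod g$. By adding a multiple of $gu$, we make
$v_2,\dots,v_k$ all positive if $x$ is to the left of $I$, and all negative
otherwise. There are only finitely many choices of $y_3,\dots,y_k$, so $|v|$ can
be bounded in terms of $a$ alone.

For large $n$, the points $x+v_2,\dots,x+v_k$ therefore lie in $I$. The entries
of the solution $x\mathbf 1+v$ then have the colors \eqref{eq:colors}, and the
solution is rainbow. Hence $I=[n]$. This proves the proposition, and with it
Theorem~\ref{thm:main}.
\end{proof}

We can now give the answer to Problem~\ref{prob} announced in the introduction,
with $t_0(k)=1/\delta(k)$.

\begin{corollary}\label{cor:regular}
Let $t\ge1/\delta(k)$. An invariant equation in $k$ variables is rainbow
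$t$--regular if and only if $t$ divides none of the numbers $g_e$.

Moreover, for fixed $k$ and $h\to\infty$, the largest rainbow number of an
invariant equation with $\max_i|a_i|\le h$ has order $\log h$.
\end{corollary}

\begin{proof}
If $t\mid g_e$ and $t\mid n$, then the coloring by residues modulo $t$ is
equinumerous, and it is rainbow--free by Proposition~\ref{prop:if}. This needs no
lower bound on $t$.

Conversely, an equinumerous $t$--coloring is $\delta$--bounded. If it is
rainbow--free and $n$ is large, then it is $g_e$--periodic for some $e$. If one
color class consists of $s$ residue classes, then $|sn/g_e-n/t|\le g_e$. For
$n>tg_e^2$ this forces $g_e=st$.

The numbers $g_e$ are pairwise coprime and each of them divides $a_1a_2a_3$, so
their product is at most $h^3$. By Chebyshev's estimates, some prime
$t\ge1/\delta$ with $t=O(1/\delta+\log h)$ divides none of them. This gives the
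upper bound on the rainbow number. For the lower bound, let
$M=\operatorname{lcm}(1,\dots,T)$, so that $\log M=O(T)$, and take
$$
a=(1+(k-2)M,\,-1,\,-M,\,\dots,\,-M).
$$
Here $g_{\{1,2\}}=M$, so the equation is not rainbow $t$--regular for any
$t\le T$.
\end{proof}

Let $m_t(n)$ be the largest possible size of the smallest class in a
rainbow--free $t$--coloring of $[n]$.

\begin{corollary}\label{cor:threshold}
If $t\ge2/\delta(k)$ and $\max_eg_e\ge2t/\delta(k)$, then
$$
m_t(n)=n\max_e\frac{\lfloor g_e/t\rfloor}{g_e}+O(1),
$$
where the implied constant depends on the equation.
\end{corollary}

\begin{proof}
Let $\mu$ be the maximum in the statement. Distributing the residues modulo $g_e$
as evenly as possible among the colors gives $m_t(n)\ge\mu n-O(1)$.

The hypothesis on the $g_e$ implies that $\mu>(1-\delta/2)/t$. For large $n$,
every class of an extremal coloring thus has at least $(1-\delta/2)n/t$ elements,
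and hence at most $(\delta/2+1/t)n\le\delta n$. By Theorem~\ref{thm:main} the
coloring is $g_e$--periodic for some $e$, and one of its colors occupies at most
$\lfloor g_e/t\rfloor$ residue classes.
\end{proof}

In cyclic groups no assumption on the order is needed.

\begin{corollary}
Let $N\ge1$. A coloring of $\Z/N\Z$ whose classes have at most $\delta(k)N$
elements has no rainbow solution of the invariant equation \eqref{eq:main} if and
only if it is invariant under translation by some $g_e$.
\end{corollary}

\begin{proof}
Let $n$ be a large multiple of $N$. A rainbow--free coloring of $\Z/N\Z$ as in
the statement lifts to a $\delta$--bounded rainbow--free coloring of $[n]$, and
Theorem~\ref{thm:main} applies.

Conversely, let $e=\{i,j\}$ and $d=\gcd(g_e,N)$. Modulo $d$ the equation reads
$a_i(x_i-x_j)\equiv0$, and $a_i$ is coprime to $d$. Hence $x_i-x_j$ lies in the
subgroup generated by $g_e$.
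\end{proof}

\section{Few colors, other equations and systems}\label{sec:examples}

We finish with examples that show the role of each hypothesis.

With few colors there are further rainbow--free colorings. For
$x_1+x_2+x_3=x_4+x_5+x_6$ all the $g_e$ equal $1$. Yet the coloring by residues
modulo $6$ is rainbow--free, since a solution cannot have exactly three odd
entries. Thus Corollary~\ref{cor:regular} does not extend to $t=k$.

Corollary~\ref{cor:threshold} does not extend to three colors and all
coefficients. For $x+7y=8z$ take the following classes of residues modulo $16$:
$$
A=\{0,1,3,9,11\},\qquad B=\{5,7,8,13,15\},\qquad C=\{2,4,6,10,12,14\}.
$$
Every solution has $x\equiv y\pmod8$. If $x$ and $y$ have different colors, then
their residues are $0$ and $8$, so $z=y+(x-y)/8$ is odd and does not have color
$C$. The coloring is therefore rainbow--free. Its smallest class has density
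$5/16$, whereas $\max_e\lfloor g_e/3\rfloor/g_e=2/7$.

Without invariance, no bound that depends only on $k$ forces periodicity. Indeed,
every coloring that is constant on $[1,n/M]$ is rainbow--free for $Mx+My=z$.

The same is true for invariant systems. Consider the system whose solutions are
the six--tuples
$$
x,\quad x+d,\quad x+Md,\quad x+(M+1)d,\quad x+2Md,\quad x+(2M+1)d.
$$
Given $\delta>0$, choose a finite set $Q\subset(0,1)$ that contains no three--term
arithmetic progression and cuts $[0,1]$ into pieces shorter than $\delta$. Cut
$[n]$ at the points $nq$ with $q\in Q$, and give each piece its own color. For
large $n$ this coloring is $\delta$--bounded and not periodic. In a rainbow
solution the first, second and third couples of consecutive entries would be
separated by three different cut points $nq$, $nq'$ and $nq''$. Since
$|d|\le n/(2M)$, we would have $|q-2q'+q''|\le2/M$, which is impossible when $M$
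is large in terms of $Q$.

\begin{thebibliography}{9}

\bibitem{as}
V. E. Alekseev and S. Savchev, Problem M.~1040, \emph{Kvant} \textbf{4} (1987),
23.

\bibitem{af}
M. Axenovich and D. Fon-Der-Flaass, On rainbow arithmetic progressions,
\emph{Electron. J. Combin.} \textbf{11} (2004), R1.

\bibitem{dl}
J. A. De Loera, R. N. La Haye, A. Montejano, D. Oliveros and
E. Rold\'an-Pensado, A rainbow Ramsey analogue of Rado's theorem,
\emph{Discrete Math.} \textbf{339} (2016).

\bibitem{fmr}
J. Fox, M. Mahdian and R. Radoi\v{c}i\'{c}, Rainbow solutions to the Sidon
equation, \emph{Discrete Math.} \textbf{308} (2008), 4773--4778.

\bibitem{fkn}
E. Friedgut, G. Kalai and A. Naor, Boolean functions whose Fourier transform is
concentrated on the first two levels, \emph{Adv. in Appl. Math.} \textbf{29}
(2002), 427--437.

\bibitem{jlmnr}
V. Jungi\'c, J. Licht, M. Mahdian, J. Ne\v{s}et\v{r}il and R. Radoi\v{c}i\'{c},
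Rainbow arithmetic progressions and anti-Ramsey results,
\emph{Combin. Probab. Comput.} \textbf{12} (2003), 599--620.

\bibitem{jr}
V. Jungi\'c and R. Radoi\v{c}i\'{c}, Rainbow 3-term arithmetic progressions,
\emph{Integers} \textbf{3} (2003), A18.

\bibitem{kalai}
G. Kalai, A Fourier-theoretic perspective on the Condorcet paradox and Arrow's
theorem, \emph{Adv. in Appl. Math.} \textbf{29} (2002), 412--426.

\end{thebibliography}

\end{document}
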